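\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}
\usepackage{hyperref}

\newcommand{\mc}{\mathcal}
\newcommand{\Bq}{B^{\mathrm{q}}}
\newcommand{\ses}[3]{#1 \rightarrowtail #2 \twoheadrightarrow #3}
\newcommand{\mat}[1]{\left[\begin{smallmatrix} #1 \end{smallmatrix}\right]}
\newdir{ >}{{}*!/-5pt/\dir{>}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{theorem}{Theorem}

\begin{document}

\title[Additivity, resolution and cofinality]{Short algebraic proofs of additivity, resolution and cofinality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We simplify Harris's algebraic proofs of the additivity, resolution and cofinality theorems for
Grayson's higher $K$-groups of an exact category. The only auxiliary complex we need is the cone
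of an identity map.
\end{abstract}

\maketitle

\section*{Introduction}

Much of the higher $K$-theory of exact categories rests on a handful of comparison theorems.
Quillen \cite{Qui} established additivity, resolution, d\'evissage and localisation by studying
classifying spaces. Cofinality came later \cite{Gra79}, and Staffeldt \cite{Sta} treated these
theorems again using Waldhausen's construction \cite{Wal}. New homotopy-theoretic proofs still
appear; see \cite{HM} for resolution.

A presentation of the $K$-groups by generators and relations allows one to argue without homotopy
theory. Whale \cite{Wha} did this for resolution in degree one. After Grayson \cite{Gra12} had
found a presentation in every degree, Harris \cite{Har13,Har15} proved additivity, resolution and
cofinality directly from it. We give simpler proofs of these three theorems, with the same
definition of $K_n$ and in the same generality.

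Our reference for exact categories is \cite{Buh}, from which we quote the five lemma and the
$3\times3$ lemma. All categories are essentially small. An \emph{exact subcategory} is a full
additive subcategory closed under extensions (hence under isomorphisms), with the induced exact
structure. Section~\ref{sec:groups} defines the $K$-groups and proves the first theorem.

\begin{theorem}[Additivity]
Let $\mc A$ and $\mc C$ be exact subcategories of an exact category $\mc B$. For all $n\ge0$, their
extension category satisfies $K_n\mc E(\mc A,\mc B,\mc C)\cong K_n\mc A\times K_n\mc C$.
\end{theorem}

The other two are proved in sections~\ref{sec:res} and~\ref{sec:cof}.

\begin{theorem}[Resolution]
Let $\mc P$ be an exact subcategory of an exact category $\mc M$. Assume that:
\begin{enumerate}
\item $\mc P$ contains the kernel of each admissible epimorphism of $\mc M$ between objects of $\mc P$;
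\item each object of $\mc M$ admits a finite $\mc P$-resolution.
\end{enumerate}
Then $K_n\mc P\to K_n\mc M$ is bijective for all $n\ge0$.
\end{theorem}

The statement in \cite{Har13} also includes a lifting hypothesis, which is not needed.

\begin{theorem}[Cofinality]
If $\mc M$ is a cofinal exact subcategory of $\mc N$, then $K_n\mc M\to K_n\mc N$ is injective for
$n=0$ and bijective for $n>0$.
\end{theorem}

For resolution and cofinality we keep Harris's plan, which is to pass the hypotheses on to
categories of binary complexes and so reduce to $K_0$. The main step is to cover a binary complex
$(X,d,\tilde d)$ in $\mc M$ by one in $\mc P$. Following an idea of Grayson, Harris builds for each
degree $k$ a special binary complex running from degree $k$ past the end of $X$. He maps it to $X$
by two interlocking families of composites of $d$ and $\tilde d$, and then sums over $k$.

We observe that no special complexes are needed. An ordinary acyclic complex has a standard cover
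by the cone of an identity map, and we apply this to $d$ and $\tilde d$ separately. Once the single
map $\tilde d-d$ has been lifted to a map $h$, the two covers differ by the automorphism
$\mat{1&h\\0&1}$. Conjugating by it supplies the second differential on the cone. For cofinality
we add a cone to $X$, as in \cite[Lemma 6.2]{Gra12} and \cite{Har13}. Harris finds a suitable cone
by computing in a relative Grothendieck group, whereas we write one down by a one-line recursion.

The conjugated cone and this recursion are our contribution. The arguments for $K_0$ and the
reduction to resolutions of length one are classical. They are quoted or left to the reader in
\cite{Har13}, and we prove them here. The splitting in Lemma~\ref{shift}, which replaces all the
work with diagonal multicomplexes in \cite{Har13}, is Lemma 2.7 of the journal version
\cite{Har15}. (We know that lemma through its quotation in \cite[\S3]{Ban}; our comparisons of
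proofs refer to the preprint.)

We do not treat d\'evissage or localisation. For recent work towards an algebraic proof of the
former, see \cite{Koe}.

\section{Binary complexes and Grayson's $K$-groups}
\label{sec:groups}

We set up the definitions and then deduce additivity. The five lemma and the $3\times3$ lemma are
used only in the following combined form.

\begin{lem}[{\cite[Corollaries 3.2 and 3.6]{Buh}}]
\label{kernels}
Let $(f',f,f'')$ be a morphism of short exact sequences in an exact category. If $f'$ and $f''$
are admissible epimorphisms, then so is $f$, and $\ker f'\to\ker f\to\ker f''$ is short exact.
\end{lem}

\begin{defn}
A bounded $\mathbb Z$-graded complex $(X,d)$ in an exact category $\mc N$ is \emph{acyclic} if its
differentials factor as $X_k\twoheadrightarrow Z_{k-1}\rightarrowtail X_{k-1}$, where each
$\ses{Z_k}{X_k}{Z_{k-1}}$ is short exact. The objects $Z_k$ are its \emph{cycles}.

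A \emph{binary complex} $(X,d,\tilde d)$ is a bounded graded object with two differentials. It is
\emph{acyclic} if both differentials are, and \emph{diagonal} if $d=\tilde d$. Morphisms are graded
maps commuting with both differentials, and exactness of a short sequence is tested term by term.
We write $\Bq\mc N$ for the category of acyclic binary complexes.
\end{defn}

If $X'\to X\to X''$ is a termwise short exact sequence of bounded complexes with $X'$ and $X''$
acyclic, then $X$ is acyclic and the cycles form short exact sequences $\ses{Z'_k}{Z_k}{Z''_k}$.
This follows by ascending induction on $k$: apply Lemma~\ref{kernels} to the morphism, given by the
differentials, from $\ses{X'_k}{X_k}{X''_k}$ to $\ses{Z'_{k-1}}{Z_{k-1}}{Z''_{k-1}}$. So $\Bq\mc N$
is closed under extensions among binary complexes, and is an exact category. It also follows that
if $\mc M$ is an exact subcategory of $\mc N$, then $\Bq\mc M$ is an exact subcategory of
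$\Bq\mc N$. Its objects are those whose cycles, for both differentials, lie in $\mc M$.

Iterating gives exact categories $(\Bq)^n\mc N$. An object of $(\Bq)^n\mc N$ has a pair of
differentials in each of $n$ directions, and is called \emph{diagonal} if the two agree in at least
one direction.

\begin{defn}[{\cite[Corollary 7.4]{Gra12}}]
For $n\ge0$, the group $K_n\mc N$ is the quotient of $K_0(\Bq)^n\mc N$ by the subgroup generated by
the classes of diagonal objects.
\end{defn}

Grayson shows that these are Quillen's groups; we make no use of that fact. An exact functor $F$,
applied termwise, induces an exact functor $\Bq F$ and homomorphisms $F_*=K_nF$.

\begin{lem}
\label{shift}
Let $F:\mc M\to\mc N$ be exact and $n\ge0$. If $K_n(\Bq F)$ is injective, or bijective, then so is
$K_{n+1}F$.
\end{lem}

\begin{proof}
Let $e$ be the exact endofunctor $(X,d,\tilde d)\mapsto(X,d,d)$ of $\Bq\mc N$. We obtain
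$K_{n+1}\mc N$ from $K_n\Bq\mc N$ by killing the objects of $(\Bq)^n\Bq\mc N$ that are diagonal in
the innermost direction. These are the objects in the image of $(\Bq)^ne$, so
$K_{n+1}\mc N=\operatorname{coker}e_*$. Since $e$ is idempotent and natural in $\mc N$, we get a
natural decomposition $K_n\Bq\mc N\cong\operatorname{im}e_*\oplus K_{n+1}\mc N$. Thus the map
$K_{n+1}F$ is a direct summand of the map $K_n(\Bq F)$.
\end{proof}

The complex that we use in the next two sections is the following shifted cone of an identity map.

\begin{defn}
\label{cone}
For a bounded graded object $Q$, let $D(Q)$ be the complex with terms $D(Q)_k=Q_k\oplus Q_{k+1}$
and differential $\partial=\mat{0&0\\1&0}$. It is acyclic, with cycles $Q_{k+1}$ in degree $k$.
\end{defn}

Now let $\mc A$ and $\mc C$ be exact subcategories of $\mc B$. The \emph{extension category}
$\mc E=\mc E(\mc A,\mc B,\mc C)$ consists of the short exact sequences $\ses ABC$ of $\mc B$ with
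$A\in\mc A$ and $C\in\mc C$. Exactness in $\mc E$ is tested on the three components. Let
$s:\mc E\to\mc A$ and $q:\mc E\to\mc C$ be the exact functors that pick out $A$ and $C$.

\begin{thm}[Additivity]
The map $(s_*,q_*):K_n\mc E\to K_n\mc A\times K_n\mc C$ is bijective for all $n\ge0$.
\end{thm}

\begin{proof}
Define exact functors into $\mc E$ by $iA=(\ses AA0)$ and $jC=(\ses0CC)$. Each $E\in\mc E$ lies in a
natural short exact sequence $\ses{isE}{E}{jqE}$. Applied termwise to $X\in(\Bq)^n\mc E$, this gives
$[X]=i_*s_*[X]+j_*q_*[X]$. Also $si$ and $qj$ are identities, while $sj$ and $qi$ are zero. So
$(a,c)\mapsto i_*a+j_*c$ is the inverse.
\end{proof}

\section{The resolution theorem}
\label{sec:res}

We begin with the classical material: the case of $K_0$, and a form of Quillen's filtration by
length of resolution \cite[\S4]{Qui}. One argument gives both.

\begin{defn}
An exact subcategory $\mc P$ of $\mc M$ is \emph{resolving} if it contains the kernel of each
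admissible epimorphism of $\mc M$ between objects of $\mc P$, and each object of $\mc M$ receives an
admissible epimorphism from an object of $\mc P$. We then write $\mc P^+\supseteq\mc P$ for the full
subcategory of those $M\in\mc M$ that admit a short exact sequence $\ses{P'}PM$ with $P',P\in\mc P$.
\end{defn}

\begin{lem}
\label{plus}
Let $\mc P$ be resolving in $\mc M$.
\begin{enumerate}
\item If $\ses{Q'}QM$ is short exact, with $Q\in\mc P$ and $M\in\mc P^+$, then $Q'\in\mc P$.
\item $\mc P^+$ is resolving in $\mc M$, and $K_0\mc P\to K_0\mc P^+$ is bijective.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Take $\ses{P'}PM$ with $P',P\in\mc P$. The pullback $V=P\times_MQ$ lies in short exact sequences
$\ses{P'}VQ$ and $\ses{Q'}VP$. The first gives $V\in\mc P$, and the second then gives $Q'\in\mc P$.
They also show that $\chi(M)=[P]-[P']\in K_0\mc P$ depends only on $M$.

(2) Let $\ses{M'}M{M''}$ be short exact with $M''\in\mc P^+$, and choose $\ses LPM$ with $P\in\mc P$.
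The kernel $L''$ of $P\twoheadrightarrow M''$ lies in $\mc P$ by (1). Applying Lemma~\ref{kernels} to
the morphism from $\ses LPM$ to $\ses0{M''}{M''}$ gives a short exact sequence $\ses L{L''}{M'}$. By
(1) again,
\[
M\in\mc P^+\iff L\in\mc P\iff M'\in\mc P^+.
\]
So $\mc P^+$ is closed under extensions and under kernels of admissible epimorphisms between its
objects. It contains $\mc P$, and is therefore resolving. When the three conditions hold,
\[
\chi(M')+\chi(M'')=([L'']-[L])+([P]-[L''])=\chi(M).
\]
Hence $\chi$ defines a homomorphism $K_0\mc P^+\to K_0\mc P$, which is the required inverse.
\end{proof}

A \emph{$\mc P$-resolution} of $M$ of length $m$ is an acyclic complex
$0\to P_m\to\dots\to P_0\to M\to0$ in $\mc M$ with all $P_k\in\mc P$. The hypotheses in the
introduction imply that $\mc P$ is resolving, so we must prove the following.

\begin{thm}[Resolution]
\label{res}
If $\mc P$ is resolving in $\mc M$ and each object of $\mc M$ has a finite $\mc P$-resolution, then
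$K_n\mc P\to K_n\mc M$ is bijective for all $n\ge0$.
\end{thm}

We deduce this from the next proposition, whose proof closes the section.

\begin{prop}
\label{cover}
If $\mc P$ is resolving in $\mc M$, then each object of $\Bq\mc M$ receives an admissible
epimorphism of $\Bq\mc M$ from an object of $\Bq\mc P$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{res}]
Suppose first that $\mc P^+=\mc M$. By Lemma~\ref{plus}(1), $\mc P$ is closed under admissible
subobjects. Cycles are admissible subobjects of terms, so an object of $\Bq\mc M$ lies in $\Bq\mc P$
as soon as its terms lie in $\mc P$. Hence $\Bq\mc P$ is closed under admissible subobjects too.
Together with Proposition~\ref{cover}, this shows that $\Bq\mc P$ is resolving in $\Bq\mc M$ and that
$(\Bq\mc P)^+=\Bq\mc M$. The theorem now follows for all such pairs at once by induction on $n$. The
base is Lemma~\ref{plus}(2) and the step is Lemma~\ref{shift}.

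In general, define resolving subcategories by $\mc P_0=\mc P$ and $\mc P_{m+1}=\mc P_m^+$. The first
case shows that each $K_n\mc P_m\to K_n\mc P_{m+1}$ is bijective. By induction on $m$, an object with
a $\mc P$-resolution of length $m$ lies in $\mc P_m$, so $\mc M=\bigcup_m\mc P_m$. A bounded complex
has only finitely many non-zero cycles, so $(\Bq)^n\mc M=\bigcup_m(\Bq)^n\mc P_m$ by induction on $n$.
Thus each generator and each relation of $K_n\mc M$ comes from some $\mc P_m$, and
$K_n\mc M=\varinjlim K_n\mc P_m\cong K_n\mc P$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{cover}]
Let $(X,d,\tilde d)\in\Bq\mc M$ be supported in degrees $[a,b]$. We first choose objects
$Q_k\in\mc P$, admissible epimorphisms $\epsilon_k:Q_k\twoheadrightarrow X_k$ and maps
$h_k:Q_k\to Q_{k-1}$ such that
\begin{equation}
\label{lift}
\epsilon h=(\tilde d-d)\epsilon.
\end{equation}
Put $Q_k=0$ outside $[a,b]$. For $k=a,\dots,b$ in turn, pull back $\epsilon_{k-1}$ along
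$\tilde d-d:X_k\to X_{k-1}$, and choose an admissible epimorphism from some $Q_k\in\mc P$ onto the
pullback. Its components are $\epsilon_k$ and $h_k$. The first is a composite of two admissible
epimorphisms, so is one itself.

The map $\pi=\mat{\epsilon&d\epsilon}:D(Q)\to(X,d)$ is a chain map, since
$\pi\partial=\mat{d\epsilon&0}=d\pi$. In each degree it gives a morphism of short exact sequences
\[
\xymatrix{
Q_{k+1}\ar@{ >->}[r]\ar@{->>}[d] & Q_k\oplus Q_{k+1}\ar@{->>}[r]\ar[d]^{\pi_k} & Q_k\ar@{->>}[d]\\
Z_k\ar@{ >->}[r] & X_k\ar@{->>}[r] & Z_{k-1},
}
\]
whose outer vertical maps are the composites $Q_{j+1}\twoheadrightarrow X_{j+1}\twoheadrightarrow Z_j$
for $j=k,\,k-1$. By Lemma~\ref{kernels}, each $\pi_k$ is an admissible epimorphism and the kernels of
the vertical maps form short exact sequences. These sequences exhibit $\ker\pi$ as acyclic. The same
argument applies to $\tilde\pi=\mat{\epsilon&\tilde d\epsilon}:D(Q)\to(X,\tilde d)$.

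Now let $u$ be the automorphism $\mat{1&h\\0&1}$ of the graded object $D(Q)$. Equation \eqref{lift}
says that $\pi u=\tilde\pi$. Put
\[
P=(D(Q),\ \partial,\ u\partial u^{-1}).
\]
The second complex of $P$ is isomorphic to the first via $u$, so $P\in\Bq\mc P$. Under this
isomorphism, $\pi$ on the second complex corresponds to $\tilde\pi$ on the first. So $\pi:P\to X$
commutes with both differentials and its kernel is acyclic for both. It is therefore an admissible
epimorphism of $\Bq\mc M$.
\end{proof}

\section{The cofinality theorem}
\label{sec:cof}

Once more we start from the classical statement about $K_0$; see \cite{Gra79} and
\cite[II.7]{Wei}, whose argument we recall.

\begin{defn}
Let $\mc M$ be an exact subcategory of $\mc N$. A \emph{complement} of $N\in\mc N$ is an object
$W\in\mc N$ with $N\oplus W\in\mc M$. We call $\mc M$ \emph{cofinal} if every object of $\mc N$ has a
complement.
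\end{defn}

\begin{lem}
\label{inj}
If $\mc M$ is cofinal in $\mc N$, then $K_0\mc M\to K_0\mc N$ is injective.
\end{lem}

\begin{proof}
Write $K_0^\oplus$ for the group completion of the monoid of isomorphism classes under direct sum. If
$M_1\oplus N\cong M_2\oplus N$ with $M_1,M_2\in\mc M$, then by adding a complement we may take
$N\in\mc M$. So $K_0^\oplus\mc M$ is a subgroup of $K_0^\oplus\mc N$. To obtain $K_0$ from
$K_0^\oplus$, one kills $[N]-[N']-[N'']$ for each short exact sequence $\ses{N'}N{N''}$. Given such a
sequence in $\mc N$, choose complements $W'$ and $W''$ of its ends. Then
\[
\ses{N'\oplus W'}{N\oplus W'\oplus W''}{N''\oplus W''}
\]
lies in $\mc M$ and gives the same element of $K_0^\oplus\mc N$. Hence $K_0\mc M$ and $K_0\mc N$ are
the quotients of $K_0^\oplus\mc M$ and $K_0^\oplus\mc N$ by the same subgroup.
\end{proof}

\begin{prop}
\label{complement}
If $\mc M$ is cofinal in $\mc N$, then for each $X\in\Bq\mc N$ there is a diagonal $T\in\Bq\mc N$
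with $X\oplus T\in\Bq\mc M$. In particular, $\Bq\mc M$ is cofinal in $\Bq\mc N$.
\end{prop}

\begin{proof}
Let $X$ be supported in $[a,b]$, and let $Z_k$ and $\tilde Z_k$ be the cycles of its two
differentials. We construct a common complement $Q_{k+1}$ of $Z_k$ and $\tilde Z_k$. For $k$ outside
$[a,b]$, take $Q_{k+1}=0$. For $k=a,\dots,b$ in turn, choose complements $W$ of $Z_k$ and $\tilde W$
of $\tilde Z_k$, and put
\[
Q_{k+1}=W\oplus\tilde W\oplus X_k\oplus Q_k.
\]
The short exact sequence
\[
\ses{\tilde W\oplus\tilde Z_k}{\tilde W\oplus X_k\oplus Q_k}{\tilde Z_{k-1}\oplus Q_k}
\]
has both ends in $\mc M$, so its middle term is in $\mc M$. Adding $Z_k\oplus W$ to that term gives
$Z_k\oplus Q_{k+1}\in\mc M$. By symmetry, $\tilde Z_k\oplus Q_{k+1}\in\mc M$. These objects are the
cycles of $X\oplus T$ for $T=(D(Q),\partial,\partial)$, so $X\oplus T\in\Bq\mc M$.
\end{proof}

\begin{thm}[Cofinality]
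If $\mc M$ is cofinal in $\mc N$, then $K_n\mc M\to K_n\mc N$ is injective for $n=0$ and bijective
for $n>0$.
\end{thm}

\begin{proof}
The case $n=0$ is Lemma~\ref{inj}. By Proposition~\ref{complement}, that lemma also applies to
$\Bq\mc M\subseteq\Bq\mc N$, so $K_1\mc M\to K_1\mc N$ is injective by Lemma~\ref{shift}. It is
surjective because $[X]=[X\oplus T]$ in $K_1\mc N$, with $T$ as in the proposition. Finally, if the
map on $K_n$ is bijective for every cofinal pair, then it is so for $\Bq\mc M\subseteq\Bq\mc N$, and
Lemma~\ref{shift} gives bijectivity on $K_{n+1}$.
\end{proof}

\end{document}
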